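\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}

\title{On equitable partitions with a large negative eigenvalue\\ and related orthogonal arrays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
If an equitable partition of a hypercube has quotient matrix $[[a,b],[c,d]]$ with $b\ge c$, then $(b+c)/\gcd(b,c)$ is a power of $2$ and the eigenvalue $a-c$ is at least $-c$. We prove a converse up to an absolute constant: the partition exists whenever the divisibility condition holds and the eigenvalue is at least $-\varepsilon c$, where $\varepsilon=2^{-20}$. The classical construction from perfect codes reaches the eigenvalue $-\gcd(b,c)$.

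More generally, over every prime-power alphabet, we determine up to a constant factor the least eigenvalue of an equitable partition with two distinct eigenvalues and given off-diagonal coefficients. The number of cells is arbitrary. For non-prime alphabets, the coefficients are assumed to exceed a constant.

As a consequence, there is $\delta>0$ such that every dyadic rational in $[1/4,3/4]$ is the density of simple binary orthogonal arrays of arbitrarily large length $n$ and strength at least $(1/2+\delta)n-1$.
\end{abstract}

\section{Introduction}

Orthogonal arrays of large strength are closely tied to equitable partitions of Hamming graphs. For both kinds of objects, the basic question is which parameters occur. An orthogonal array OA$(N,n,q,t)$ is a collection of $N$ words of length $n$ over $q$ symbols whose restriction to any $t$ positions is uniformly distributed \cite{HSS}. Each cell of an equitable partition is such an array. Conversely, the arrays attaining the Bierbrauer--Friedman bound \cite{Bier,Fried} and the unbalanced Boolean functions attaining the correlation-immunity bound \cite{FDFbound} come from equitable $2$-partitions; see \cite{KroOA} for an account of these connections.

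The problem of describing the quotient matrices $[[a,b],[c,d]]$ of the equitable $2$-partitions of hypercubes goes back to Fon-Der-Flaass \cite{FDFcol}. Let $b\ge c$. The number $(b+c)/\gcd(b,c)$ must be a power of $2$. For each such pair $(b,c)$, it remains to find how small the eigenvalue $\theta=a-c$ can be. The cells have strength $(b+c)/2-1$ and length $b+c+\theta$, so decreasing $\theta$ means shortening the length while keeping the strength and the density.

Unions of cosets of Hamming codes, with repeated coordinates, give $\theta=-\gcd(b,c)$ and all larger values \cite{FDFcol}. In the other direction, $\theta\ge -c$, where equality corresponds to the Friedman bound, and $\theta\ge-(b+c)/4$ if $b\ne c$ \cite{FDFbound}. For coprime $b$ and $c$, these results leave a gap between $-1$ and a value of order $-c$. The recursive construction of \cite{FDFcol} enters this gap. It passes from $(b,c)$ to $(2b+c,c)$, with a gain that depends on the dimension of faces into which a cell can be split. Further constructions and nonexistence results for special parameters can be found in \cite{FDF12,GorKro,KroCR,KroVor}, and the nonbinary problem is treated in \cite{BKMTV}. As far as we know, no earlier result covers a fixed fraction of the gap for all $b$ and $c$. Nor are we aware of any $\delta>0$ for which simple binary arrays of strength $(1/2+\delta)n$ were known to have infinitely many densities.

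In this paper, we show that all eigenvalues $\theta\ge-2^{-20}c$ occur, whatever $\gcd(b,c)$ and the ratio $b/c$ are (Table~\ref{t:1}). Thus, the least eigenvalue is determined up to a constant factor for every pair $(b,c)$. The general statement, Theorem~\ref{th:main}, covers prime-power alphabets and any number of cells. The constant is small and has not been optimized, and the extreme case $\theta=-c$ is not settled here.

\begin{table}[ht]
\centering
\begin{tabular}{ll}
eigenvalue $\theta=a-c$ & equitable partition \\ \hline
$\theta\ge-\gcd(b,c)$ & exists \cite{FDFcol} \\
$\theta\ge-2^{-20}c$ & exists (Corollary~\ref{c:binary}) \\
$\theta<-c$ & does not exist, as $a<0$ \\
$\theta<-(b+c)/4$, \ $b\ne c$ & does not exist \cite{FDFbound} \\ \hline
\end{tabular}
\caption{Quotient matrices $[[a,b],[c,d]]$ for hypercubes, where $b\ge c$ and $(b+c)/\gcd(b,c)$ is a power of $2$}
\label{t:1}
\end{table}

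The proof is constructive. As with integral designs \cite{GJ,Wilson}, we first solve the defining linear equation in integers. The main point is to obtain a solution whose range has length bounded by an absolute constant, however large the denominator of its mean is. Such a solution can then be turned into a partition at the cost of a constant factor.

Section~\ref{s:def} contains the definitions. In Section~\ref{s:oa}, we recall the necessary conditions and the link with orthogonal arrays, and we state the main theorem. Bounded integer solutions are constructed in Section~\ref{s:int} and converted into partitions in Section~\ref{s:part}. Consequences for hypercubes and orthogonal arrays are given in Section~\ref{s:cor}. The last section lists questions that remain.

\section{Definitions}\label{s:def}

Throughout the paper, $q$ is a power of a prime $p$, and $\F=\F_q$ is the field of order $q$. The indicator function of a set $C$ is denoted by $\one_C$, and that of a single element $u$ by $\delta_u$. The support $\supp f$ of a function $f$ is the set where $f\ne0$.

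\begin{definition}[Hamming graphs]
The \emph{Hamming graph} $H(n,q)$ has vertex set $\F^n$, and its edges join the words at Hamming distance $1$. The graph $H(n,2)$ is the \emph{hypercube}, and $H(0,q)$ is a single vertex. A \emph{line} of direction $i$ is a set $\{x+\alpha e_i:\alpha\in\F\}$, where $e_i$ is the $i$-th unit vector. The \emph{adjacency operator} $A$ acts on functions by
\[
(Af)(x)=\sum_{i=1}^n\ \sum_{\alpha\in\F\setminus\{0\}}f(x+\alpha e_i).
\]
\end{definition}

\begin{definition}[orthogonal arrays]
A set $C\subseteq\F^n$ of size $N$ is a \emph{simple} OA$(N,n,q,t)$ if, for any $t$ positions and any values prescribed in them, exactly $N/q^t$ words of $C$ have these values. We call $t$ the \emph{strength} and $N/q^n$ the \emph{density} of the array.
\end{definition}

\begin{definition}[equitable partitions]
A partition of the vertices of a graph into nonempty cells $C_1,\ldots,C_m$ is \emph{equitable} with \emph{quotient matrix} $(s_{ij})$ if each vertex of $C_i$ has $s_{ij}$ neighbors in $C_j$. We write $2\times2$ matrices as $[[a,b],[c,d]]$.
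\end{definition}

\begin{definition}[$\bar c$-partitions and admissible tuples]
Let $\bar c=(c_1,\ldots,c_m)$, $m\ge2$, be a tuple of positive integers, and put $s=c_1+\dots+c_m$. A \emph{$\bar c$-partition} of $H(n,q)$ is an equitable partition with $s_{ij}=c_j$ for all $i\ne j$. Equivalently,
\begin{equation}\label{eq:main}
(A+\mu)\one_{C_j}=c_j,\quad j=1,\ldots,m,\qquad\text{where }\mu=s-(q-1)n.
\end{equation}
The tuple $\bar c$ is \emph{admissible} if $q$ divides $s$ and $s/\gcd(c_1,\ldots,c_m)$ is a power of $p$.
\end{definition}

\begin{remark}
The quotient matrix of a $\bar c$-partition has two distinct eigenvalues, $(q-1)n$ and $-\mu$. Every equitable $2$-partition is of this kind: the matrix $[[a,b],[c,d]]$ corresponds to $\bar c=(c,b)$ and $\mu=c-a$.
\end{remark}

\section{Necessary conditions and the main theorem}\label{s:oa}

The Bierbrauer--Friedman bound \cite{Bier,Fried} for an OA$(N,n,q,t)$ is
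\begin{equation}\label{eq:BF}
N\ge q^n\Bigl(1-\frac{(q-1)n}{q(t+1)}\Bigr).
\end{equation}
The following facts are well known; see \cite{BKMTV,FDFcol,KroOA}.

\begin{proposition}\label{p:nec}
Suppose that $(C_1,\ldots,C_m)$ is a $\bar c$-partition of $H(n,q)$, and let $c=\min_j c_j$. Then
\begin{itemize}
\item[\rm(i)] $\bar c$ is admissible;
\item[\rm(ii)] $C_j$ is a simple OA$(q^nc_j/s,\,n,\,q,\,s/q-1)$;
\item[\rm(iii)] $(q-1)n\ge s-c$, with equality if and only if a smallest cell attains \eqref{eq:BF};
\item[\rm(iv)] $H(n+1,q)$ also has a $\bar c$-partition.
\end{itemize}
\end{proposition}

\begin{proof}
By \eqref{eq:main}, $\one_{C_j}-c_j/s$ is an eigenfunction with eigenvalue $(q-1)n-s$. The eigenvalues of $H(n,q)$ are $(q-1)n-qw$, $0\le w\le n$, so $q$ divides $s$. The eigenfunction is a combination of characters of weight $s/q$. Hence it sums to zero over every set obtained by fixing fewer than $s/q$ coordinates, which gives (ii). In particular, $s$ divides every $q^nc_j$, which completes (i).

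The diagonal coefficients $c_j-\mu$ are nonnegative, and the right side of \eqref{eq:BF} equals $q^n\mu/s$. This gives (iii). For (iv), take the cells $C_j\times\F$.
\end{proof}

By (iv), the existence problem for a given $\bar c$ amounts to finding the least possible length, or equivalently the largest possible $\mu$. By (iii), $\mu\le c$. Our main result says that this bound has the right order.

\begin{theorem}\label{th:main}
Let $\bar c=(c_1,\ldots,c_m)$ be admissible, $s=\sum_j c_j$, and $c=\min_j c_j$. If $q$ is not prime, assume also that $c\ge q^{24}$. Then there is an integer $n_0$ with
\[
s-c\ \le\ (q-1)n_0\ \le\ s-\frac{c}{q^{20}}
\]
such that $H(n,q)$ has a $\bar c$-partition if and only if $n\ge n_0$.
\end{theorem}

The proof occupies the next two sections.

\section{Bounded integer solutions}\label{s:int}

In this section, we fix an integer $k\ge0$ and put
\[
\mu=q^k,\qquad B=\frac{q^{11}-1}{q-1},\qquad n=B\mu .
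\]
Since $(q-1)n+\mu=q^{k+11}$, a solution of $(A+\mu)h=\gamma$ has mean $\gamma/q^{k+11}$.

\begin{theorem}\label{th:int}
For every integer $\gamma$, there is a function $h\colon\F^n\to\Z$ such that
\[
(A+\mu)h=\gamma\qquad\text{and}\qquad \Bigl|h(x)-\frac{\gamma}{q^{k+11}}\Bigr|\le51\quad\text{for all }x .
\]
\end{theorem}

A Hamming code provides a rational solution whose fractional part is a multiple of the indicator of the code. We cancel this fractional part by small eigenfunctions, at most $50$ of which are nonzero at any vertex. The argument has the following steps.
\begin{itemize}
\item[1.] (Section~\ref{s:bricks}.) We define functions called bricks. A suitably scaled brick is congruent modulo $1$ to a small eigenfunction.
\item[2.] (Section~\ref{s:prod}.) We expand a product of arbitrarily many factors so that at most four terms are nonzero at any point.
\item[3.] (Section~\ref{s:addr}.) Using this expansion, we build a chain of ``address'' functions. By subtracting bricks, each of them can be changed into any one of many functions with disjoint supports.
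\item[4.] (Section~\ref{s:mark}.) We introduce ``markers'', which keep apart the bricks belonging to different links of the chain.
\item[5.] (Section~\ref{s:compl}.) A telescoping sum expresses the indicator of the Hamming code through bricks, modulo $\mu$.
\end{itemize}

\subsection{Bricks}\label{s:bricks}

Divide the $n$ coordinates into $B$ \emph{blocks of level $0$}, each of size $q^k$. For $\ell=0,\ldots,k-1$, divide every block of level $\ell$ into $q$ ordered \emph{blocks of level $\ell+1$} of equal size. A block of level $\ell$ thus has $\mu/q^\ell$ coordinates.

A \emph{zone} is a union of blocks of level $0$. A \emph{function on a zone $Z$} is an integer-valued function of $(x_i)_{i\in Z}$. The \emph{state of level $\ell$} of $Z$ is the list of the sums of the $x_i$ over the blocks of level $\ell$ in $Z$. A function \emph{has level $\ell$} if it depends only on this state; then it also has all larger levels. For a state $\xi$, we regard $\delta_\xi$ as a function on $Z$. By $\Delta_Z$ we denote the indicator of the all-zero state of level $0$.

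\begin{definition}[bricks and thickness]
A function is \emph{balanced in the coordinate $i$} if, on every line of direction $i$ and for every $v$, it takes the values $v$ and $-v$ equally often. A \emph{brick of level $\ell$} on a zone $Z$ is a function of level $\ell$ that is balanced in at least $\mu$ coordinates of $Z$. A function on $Z$ \emph{has thickness $M$ at level $\ell$} if it is a sum of bricks of level $\ell$ on $Z$, at most $M$ of which are nonzero at any point.
\end{definition}

Integer multiples of bricks are bricks, and a brick of level $\ell$ is a brick of every larger level. When functions are added, their thicknesses add. A brick on $Z$ remains a brick after multiplication by a function of the same level on a disjoint zone. This gives the following rule.

\begin{itemize}
\item[(T)] Let $Z$ and $Z'$ be disjoint zones. Suppose that functions $g_\nu$ on $Z$ have thickness $M$ at level $\ell$, and that functions $f_\nu$ on $Z'$ have level $\ell$ and pairwise disjoint supports. Then $\sum_\nu f_\nu g_\nu$ has thickness $M$ at level $\ell$ on $Z\cup Z'$.
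\end{itemize}

The next lemma extends the device by which Fon-Der-Flaass \cite{FDFcol,FDF12} colors the preimage of a face half and half.

\begin{lemma}\label{l:round}
Let $g\colon\F^n\to\Z$ be a brick of level $\ell$. There is a real function $u$ such that $(A+\mu)u=0$, $|u|<1$, $\supp u\subseteq\supp g$, and $u-q^\ell g/\mu$ is integer-valued.
\end{lemma}

\begin{proof}
Put $L=\mu/q^\ell$. The function $g$ is symmetric in the coordinates of each block of level $\ell$. So we can choose a set $D$ of exactly $\mu$ coordinates in which $g$ is balanced and which is a union of such blocks. Assign vectors $\theta_i\in\F^{k-\ell}$ to the coordinates, bijectively within each block of level $\ell$, and put
\[
\Lambda(x)=\sum_{i\notin D}x_i\theta_i .
\]
Number the elements $\Lambda$ of $\F^{k-\ell}$ by $0,\ldots,L-1$. For an integer $v\ge0$ with remainder $v'$ modulo $L$, define
\[
\psi(v,\Lambda)=\begin{cases} v'/L-1&\text{if }\Lambda<v',\\ v'/L&\text{otherwise,}\end{cases}
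\qquad \psi(-v,\Lambda)=-\psi(v,\Lambda).
\]
Then $\psi(0,\Lambda)=0$, $|\psi|<1$, $\psi(v,\Lambda)\equiv v/L\pmod 1$, and $\sum_\Lambda\psi(v,\Lambda)=0$. Let $u(x)=\psi(g(x),\Lambda(x))$. Only the equation $(A+\mu)u=0$ remains to be checked.

If $i\in D$, then $\Lambda$ is constant on every line of direction $i$. Since $g$ is balanced and $\psi$ is odd in $v$, the sum of $u$ over the line is zero. Hence the direction $i$ contributes $-u(x)$ to $(Au)(x)$, and $D$ contributes $-\mu u(x)$ in total.

Now fix a block of level $\ell$ outside $D$ and an element $\alpha\ne0$. As $i$ runs over the block, $g(x+\alpha e_i)$ is constant, while $\Lambda(x+\alpha e_i)$ takes every value once. So these neighbors contribute zero.
\end{proof}

\subsection{Expanding a product}\label{s:prod}

An \emph{edge function} on a graph is a function $\delta_u-\delta_{u'}$, where $u$ and $u'$ are adjacent. Every Hamming graph has a Hamiltonian path $u_1,u_2,\ldots,u_N$ (a Gray code). If a function $f$ with values in a ring has zero sum, then
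\begin{equation}\label{eq:path}
f=\sum_{j=1}^{N-1}\bigl(f(u_1)+\dots+f(u_j)\bigr)(\delta_{u_j}-\delta_{u_{j+1}}).
\end{equation}
The edge functions with odd $j$ have disjoint supports, and so do those with even $j$.

If we multiply $r$ expansions of this kind, up to $2^r$ terms can be nonzero at one point. To avoid this, we let the expansion of each factor depend on the term chosen in the previous factor. The idea is analogous to staggering the rows of a brick wall, as in the standard coverings of dimension theory.

\begin{lemma}\label{l:prod}
Let $R$ be a commutative ring with unity, and let $V=\F^d\times\F^4$ be the vertex set of $H(d+4,q)$. For $i=1,\ldots,r$, let $f_i\colon\F^d\to R$, $v_i\in\F^d$, and $w_i\in\F^4$. Then the function
\[
\prod_{i=1}^r f_i(z_i)\,\delta_{w_i}(y_i),\qquad (z_i,y_i)\in V,
\]
is an $R$-linear combination of products $\prod_i\varphi_i(z_i,y_i)$ with the following properties.
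\begin{itemize}
\item[\rm(a)] Each $\varphi_i$ is an edge function or the indicator of a vertex in $\{v_i\}\times\F^4$.
\item[\rm(b)] If $f_i$ has zero sum, then $\varphi_i$ is an edge function in all the products.
\item[\rm(c)] At most four of the products are nonzero at any point of $V^r$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider one factor and omit the index $i$. Let $S$ be the sum of the values of $f$. Index the unit vectors of $\F^4$ by $a\in\Z/4\Z$. For each $a$, we have
\[
f\otimes\delta_w=f\otimes(\delta_w-\delta_{w+e_a})+(f-S\delta_v)\otimes\delta_{w+e_a}+S\,\delta_v\otimes\delta_{w+e_a}.
\]
Apply \eqref{eq:path} to $f-S\delta_v$. This writes $f\otimes\delta_w$ as a linear combination of the functions in the four families
\begin{align*}
\Phi_{a,a}&=\{\delta_u\otimes(\delta_w-\delta_{w+e_a}) : u\in\F^d\},\\
\Phi_{a,a+1}&=\{(\delta_{u_j}-\delta_{u_{j+1}})\otimes\delta_{w+e_a} : j\text{ odd}\},\\
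\Phi_{a,a+2}&=\{(\delta_{u_j}-\delta_{u_{j+1}})\otimes\delta_{w+e_a} : j\text{ even}\},\\
\Phi_{a,a+3}&=\{\delta_v\otimes\delta_{w+e_a}\},
\end{align*}
where the last family is dropped if $S=0$. Call this the $a$-th expansion of the factor.

Within each family, the supports are disjoint. Now fix $b$. The family $\Phi_{b,b}$ is supported on $\F^d\times\{w,w+e_b\}$, and $\Phi_{a,b}$ with $a\ne b$ is supported on $\F^d\times\{w+e_a\}$. Therefore,
\begin{itemize}
\item[($*$)] for each $b$ and each vertex of $V$, there is at most one pair $(a,\varphi)$ such that $\varphi\in\Phi_{a,b}$ and $\varphi$ is nonzero at this vertex.
\end{itemize}

Put $b_0=0$ and expand the factors one after another. For the $i$-th factor use its $b_{i-1}$-th expansion, and define $b_i$ by the condition that the chosen function $\varphi_i$ lies in $\Phi_{b_{i-1},b_i}$. The resulting products satisfy (a) and (b).

Suppose that a product is nonzero at a given point. By ($*$), the value $b_r$ determines $\varphi_r$ and $b_{r-1}$, the latter determines $\varphi_{r-1}$ and $b_{r-2}$, and so on. There are four values of $b_r$, which proves (c).
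\end{proof}

We now arrange the coordinates so that Lemma~\ref{l:prod} produces bricks. A \emph{column} is a union of $8q$ blocks of level $0$. It consists of
\[
r_\ell=8q^{\ell+1}
\]
blocks of level $\ell$, which we number by $1,\ldots,r_\ell$. Since $B>1023q$, we can select $114$ disjoint columns. From them we form zones $X$ and $Y$, each with $48$ \emph{main} and $4$ \emph{spare} columns, and zones $W$ and $W'$, each with $1$ main and $4$ spare columns. The remaining coordinates form a zone $U$.

Consider one of $X$, $Y$, $W$, $W'$, with $d_0$ main columns, and a level $\ell<k$. For $i=1,\ldots,r_\ell$, define the \emph{$i$-th component} $(z_i,y_i)\in\F^{d_0q}\times\F^4$ of a word as follows.
\begin{itemize}
\item In each main column, split the $i$-th block of level $\ell$ into its $q$ blocks of level $\ell+1$. The $d_0q$ sums over these blocks form $z_i$.
\item The four sums over the $i$-th blocks of level $\ell$ in the spare columns form $y_i$.
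\end{itemize}
For every state $\xi$ of level $\ell$, we have
\begin{equation}\label{eq:state}
\delta_\xi=\prod_{i=1}^{r_\ell}f_i(z_i)\,\delta_{w_i}(y_i),
\end{equation}
where $w_i$ is prescribed by $\xi$, and $f_i$ is the indicator of the condition that each of the $d_0$ groups of $q$ entries in $z_i$ has the sum prescribed by $\xi$.

An edge function of $(z_i,y_i)$ is balanced in all coordinates of the block corresponding to the direction of the edge. That block has at least $\mu/q^{\ell+1}$ coordinates, and different components involve disjoint sets of coordinates. As $r_\ell/8=q^{\ell+1}$, we obtain the following.
\begin{itemize}
\item[(B)] A product $\prod_i\varphi_i(z_i,y_i)$ as in Lemma~\ref{l:prod} with at least $r_\ell/8$ edge functions is a brick of level $\ell+1$.
\end{itemize}

\subsection{Addresses}\label{s:addr}

\begin{lemma}\label{l:move}
Let $\ell<k$, and let $Z$ be $X$ or $Y$. There are $q^{33r_{\ell+1}}$ pairwise disjoint sets $\Omega$ of states of level $\ell+1$ of $Z$, each of size at most $q^{11r_{\ell+1}}$, with the following property. For each of these sets $\Omega$ and each state $\xi$ of level $\ell$, there is an integer combination $\delta_{\xi,\Omega}$ of the functions $\delta_{\xi'}$, $\xi'\in\Omega$, such that $\delta_\xi-\delta_{\xi,\Omega}$ has thickness $4$ at level $\ell+1$.
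\end{lemma}

\begin{proof}
Write $r=r_\ell$ and $r'=r_{\ell+1}=qr$. Consider words $v=(v_1,\ldots,v_r)$ over the alphabet $\F^{48q}$. At most $2^rq^{12r'}$ words differ from a given one in fewer than $r/4$ positions. So a greedy choice gives a code of distance at least $r/4$ with at least
\[
q^{48r'}/(2^rq^{12r'})\ge q^{33r'}
\]
words. For a codeword $v$, let $\Omega_v$ consist of the states of level $\ell+1$ in which $z_i\ne v_i$ for fewer than $r/8$ indices $i$. These sets are disjoint. The spare columns have $q^{4r'}$ states of level $\ell+1$, so
\[
|\Omega_v|\le 2^rq^{6r'}q^{4r'}\le q^{11r'}.
\]

Apply Lemma~\ref{l:prod} to \eqref{eq:state}, with $R=\Z$ and the given $v_1,\ldots,v_r$. Let $\delta_{\xi,\Omega_v}$ be the sum of the terms with fewer than $r/8$ edge functions. It has level $\ell+1$, and by (a) it vanishes outside $\Omega_v$. The other terms are bricks by (B), and their sum has thickness $4$ by (c).
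\end{proof}

We apply Lemma~\ref{l:move} to $X$ and $Y$ alternately. While one zone is being changed, the state of the other zone keeps the terms apart.

\begin{lemma}\label{l:addr}
There are functions $P_0=\Delta_X\Delta_Y$, $P_1,\ldots,P_k$ on $X\cup Y$ such that $P_\ell$ has level $\ell$ and the following hold for every $\ell<k$.
\begin{itemize}
\item[\rm(i)] $P_\ell-P_{\ell+1}$ has thickness $8$ at level $\ell+1$.
\item[\rm(ii)] There are $q^{11r_{\ell+1}}$ functions $P_{\ell,j}$ of level $\ell+1$ on $X\cup Y$, with pairwise disjoint supports, such that each $P_\ell-P_{\ell,j}$ has thickness $4$ at level $\ell+1$.
\end{itemize}
\end{lemma}

\begin{proof}
We maintain by induction a representation
\begin{equation}\label{eq:P}
P_\ell=\sum_{\nu=1}^N a_\nu\,\delta_{\xi_\nu}\delta_{\eta_\nu},\qquad N\le q^{44r_\ell},\quad a_\nu\in\Z,
\end{equation}
where $\xi_\nu$ and $\eta_\nu$ are states of level $\ell$ of $X$ and $Y$, respectively, and the $\eta_\nu$ are pairwise distinct. For $P_0$, we have $N=1$.

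Put $r'=r_{\ell+1}\ge2r_\ell$, so that $N\le q^{22r'}$. By Lemma~\ref{l:move} for $X$, we can assign distinct sets $\Omega(\nu,j)$ to all pairs with $1\le\nu\le N$ and $1\le j\le q^{11r'}$. Define
\[
P_{\ell,j}=\sum_{\nu=1}^N a_\nu\,\delta_{\xi_\nu,\Omega(\nu,j)}\,\delta_{\eta_\nu}.
\]
These functions have disjoint supports. Since the $\eta_\nu$ are distinct, (T) shows that $P_\ell-P_{\ell,j}$ has thickness $4$ at level $\ell+1$. This proves (ii).

The function $P_{\ell,1}$ is an integer combination of at most $Nq^{11r'}\le q^{33r'}$ products $\delta_{\xi'}\delta_\eta$. Here $\eta$ is a state of level $\ell$ of $Y$, and the $\xi'$ are pairwise distinct states of level $\ell+1$ of $X$. Use Lemma~\ref{l:move} for $Y$ to assign distinct sets $\Omega$ to these products. In each product, replace $\delta_\eta$ by $\delta_{\eta,\Omega}$, and call the result $P_{\ell+1}$.

Since the $\xi'$ are distinct, (T) shows that $P_{\ell,1}-P_{\ell+1}$ has thickness $4$ at level $\ell+1$. Together with (ii), this gives (i). Finally, $P_{\ell+1}$ is a combination of at most $q^{44r'}$ products $\delta_{\xi'}\delta_{\eta'}$ of level $\ell+1$. The $\eta'$ are pairwise distinct because the assigned sets $\Omega$ are disjoint. So \eqref{eq:P} holds for $\ell+1$.
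\end{proof}

\subsection{Markers}\label{s:mark}

For $j=1,\ldots,k$, take the first block of level $j$ inside each block of level $j-1$ of the main column of $W$. Let $\tau_j\in\F$ be the sum of the $x_i$ over all the blocks taken. Define functions on $W$ by
\[
N_0=\Delta_W,\qquad N_j=N_{j-1}\,\delta_0(\tau_j),\qquad E_j=N_{j-1}\,\delta_1(\tau_j).
\]
The functions $N_j$ and $E_j$ have level $j$, and the supports of the \emph{markers} $E_1,\ldots,E_k$ are pairwise disjoint. We define $N'_j$ and $E'_j$ on $W'$ in the same way. The next lemma applies to $W'$ as well.

\begin{lemma}\label{l:mark}
\leavevmode
\begin{itemize}
\item[\rm(i)] Let $1\le j\le k$, let $\omega$ be a state of level $j-1$ of $W$, and let $\chi\colon\F\to\Z$ have zero sum. Then $\delta_\omega\,\chi(\tau_j)$ has thickness $4$ at level $j$.
\item[\rm(ii)] For $0\le\ell\le k-2$, the function $(E_{\ell+1}-qE_{\ell+2})P_\ell$ on $W\cup X\cup Y$ has thickness $16$ at level $\ell+2$.
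\end{itemize}
\end{lemma}

\begin{proof}
(i) Take the integer group ring of the additive group of $\F$, with basis elements $[\alpha]$, $\alpha\in\F$. The integer multiples of $\sum_\alpha[\alpha]$ form an ideal; let $R$ be the quotient ring. Since $\chi$ has zero sum, $[\alpha]\mapsto\chi(\alpha)$ defines an additive map $R\to\Z$.

Use the components $(z_i,y_i)$ for the level $j-1$, and denote the first entry of $z_i\in\F^q$ by $z_{i1}$. Then $\tau_j=\sum_i z_{i1}$, and \eqref{eq:state} gives
\[
\delta_\omega\,[\tau_j]=\prod_i\bigl(f_i(z_i)\,[z_{i1}]\bigr)\,\delta_{w_i}(y_i).
\]
The function $f_i$ prescribes only the sum of the $q$ entries of $z_i$. Hence, in $R$,
\[
\sum_{z_i}f_i(z_i)[z_{i1}]=q^{q-2}\sum_\alpha[\alpha]=0 .
\]
By Lemma~\ref{l:prod}, $\delta_\omega[\tau_j]$ is an $R$-linear combination of products of edge functions, at most four of which are nonzero at any point. These products are bricks of level $j$ by (B). Applying the map $R\to\Z$ to the coefficients, we get the required expansion of $\delta_\omega\chi(\tau_j)$.

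(ii) We have
\[
E_{\ell+1}-qE_{\ell+2}=N_\ell\cdot(\delta_1-\delta_0)(\tau_{\ell+1})+N_{\ell+1}\cdot(1-q\delta_1)(\tau_{\ell+2}).
\]
So it suffices to show that $N_{j-1}\,\chi(\tau_j)\,P_\ell$ has thickness $8$ at level $\ell+2$ whenever $j\le\ell+2$ and $\chi$ has zero sum.

The function $N_{j-1}$ is a sum of the functions $\delta_\omega$ over at most $q^{5r_{\ell+1}}$ distinct states $\omega$ of level $j-1$. Assign to these states distinct functions $P_{\ell,\omega}$ from Lemma~\ref{l:addr}(ii). Then
\[
N_{j-1}\,\chi(\tau_j)\,P_\ell=\sum_\omega\delta_\omega\chi(\tau_j)\,(P_\ell-P_{\ell,\omega})+\sum_\omega\delta_\omega\chi(\tau_j)\,P_{\ell,\omega}.
\]
In the first sum, the factors on $W$ have disjoint supports and those on $X\cup Y$ have thickness $4$. In the second sum, the factors on $X\cup Y$ have disjoint supports and those on $W$ have thickness $4$ by (i). By (T), each sum has thickness $4$ at level $\ell+2$.
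\end{proof}

\subsection{Completing the proof of Theorem~\ref{th:int}}\label{s:compl}

Let $\sigma(x)\in\F^{11}$ be the syndrome of the word formed by the $B$ sums over the blocks of level $0$, with respect to the $q$-ary Hamming code of length $B$. A vertex $x$ has no neighbors with the syndrome $\sigma(x)$ and exactly $\mu$ neighbors with each other syndrome. Therefore, for every real function $\psi$ on $\F^{11}$,
\begin{equation}\label{eq:ham}
(A+\mu)(\psi\circ\sigma)=\mu\sum_{v\in\F^{11}}\psi(v).
\end{equation}
Put $C=\sigma^{-1}(0)$.

\begin{lemma}\label{l:dec}
There are bricks $g_\nu\colon\F^n\to\Z$ of levels $\ell_\nu$, at most $50$ of which are nonzero at any vertex, such that
\[
\one_C\equiv\sum_\nu q^{\ell_\nu}g_\nu\pmod\mu .
\]
\end{lemma}

\begin{proof}
For $k=0$, take the empty sum. Assume $k\ge1$. Put $K=q^{B-11}$, the size of the Hamming code, and define
\[
G=N_0N'_0P_0,\qquad G_\ell=q^{2\ell+2}E_{\ell+1}E'_{\ell+1}P_\ell\quad(0\le\ell\le k-1).
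\]
The function $G_{k-1}$ is divisible by $\mu$. Hence
\begin{equation}\label{eq:tel}
\one_C\equiv(\one_C-K\Delta_UG)+K\Delta_U(G-G_0)+K\Delta_U\sum_{\ell=0}^{k-2}(G_\ell-G_{\ell+1})\pmod\mu .
\end{equation}
We treat the three parts in turn.

The function $\Delta_UG$ is the indicator of the zero state of level $0$ of all the coordinates. So the first part is a zero-sum function of that state. By \eqref{eq:path} for $H(B,q)$, it has thickness $2$ at level $0$.

For the second part, write
\[
G-G_0=(N_0-qE_1)N'_0P_0+qE_1(N'_0-qE'_1)P_0 .
\]
Here $N_0-qE_1=\Delta_W\cdot(1-q\delta_1)(\tau_1)$, and similarly on $W'$. By Lemma~\ref{l:mark}(i) and (T), $G-G_0$ has thickness $8$ at level $1$. The required factor $q$ is supplied by $K$.

For the third part, write
\begin{align*}
q^{-2\ell-2}(G_\ell-G_{\ell+1})={}&E'_{\ell+1}\cdot(E_{\ell+1}-qE_{\ell+2})P_\ell\\
&+qE_{\ell+2}\cdot(E'_{\ell+1}-qE'_{\ell+2})P_\ell\\
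&+q^2E_{\ell+2}E'_{\ell+2}\cdot(P_\ell-P_{\ell+1}).
\end{align*}
By Lemmas~\ref{l:mark}(ii) and~\ref{l:addr}(i), the factors after the dots have thicknesses $16$, $16$, and $8$ at level $\ell+2$. In each line, the factor before the dot is a function of level $\ell+2$ on a disjoint zone. Multiplying by it gives bricks of level $\ell+2$ that vanish wherever this factor vanishes. The required factor $q^{\ell+2}$ is supplied by $q^{2\ell+2}$.

Since the markers have disjoint supports, the bricks coming from the same line for different $\ell$ are never nonzero at the same vertex. So, over all $\ell$ together, at most $16+16+8=40$ bricks of the third part are nonzero at any vertex. The total for \eqref{eq:tel} is $2+8+40=50$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:int}]
Put $\rho=\gamma/q^{k+11}$, and write
\[
\gamma=\mu\bigl(q^{11}\lfloor\rho\rfloor+\gamma_1\bigr)+\gamma_0
\]
with integers $0\le\gamma_1<q^{11}$ and $0\le\gamma_0<\mu$. Let $\psi(0)=\lfloor\rho\rfloor+\gamma_0/\mu$. Let $\psi$ equal $\lfloor\rho\rfloor+1$ at $\gamma_1$ nonzero syndromes and $\lfloor\rho\rfloor$ at the other nonzero syndromes. By \eqref{eq:ham}, the function $h_0=\psi\circ\sigma$ satisfies $(A+\mu)h_0=\gamma$. Moreover, $|h_0-\rho|\le1$ and $h_0\equiv\gamma_0\one_C/\mu\pmod1$.

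Take the bricks $g_\nu$ from Lemma~\ref{l:dec}, and let $u_\nu$ be the function given by Lemma~\ref{l:round} for the brick $\gamma_0g_\nu$. Then
\[
\sum_\nu u_\nu\equiv\frac{\gamma_0}{\mu}\sum_\nu q^{\ell_\nu}g_\nu\equiv h_0\pmod 1 .
\]
So $h=h_0-\sum_\nu u_\nu$ is integer-valued, and $(A+\mu)h=\gamma$. At any vertex, at most $50$ of the $u_\nu$ are nonzero, and each has absolute value less than $1$. Hence $|h-\rho|\le51$.
\end{proof}

\section{From integer functions to partitions}\label{s:part}

Let $Q\ge q$ be a power of $p$. We write $\iota$ for an injective additive map from $\F$ to a field of characteristic $p$ and order at least $q$. For $\mu\ge1$, a \emph{$(\lambda,\mu)$-list} for $\F_Q$ is a list $\sigma_1,\ldots,\sigma_{n'}$ of additive maps $\F\to\F_Q$ with the following property: among the values $\sigma_i(\alpha)$ with $\alpha\ne0$, zero occurs $\lambda$ times and every other element of $\F_Q$ occurs $\mu$ times.

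Such lists are essentially the multifold spreads and multispreads used in \cite{BKMTV,KroMulti}. We include a proof of the simple existence statement that we need. Its induction step is the usual construction of partial spreads \cite{Beut}.

\begin{lemma}\label{l:list}
If $Q$ is a power of $q$, there is a $(0,\mu)$-list for every $\mu\ge1$. For arbitrary $Q$ and every $\mu\ge q^2$, there is a $(\lambda,\mu)$-list with $\lambda<q^4$.
\end{lemma}

\begin{proof}
If $Q\ge q^2$, identify the additive group of $\F_Q$ with $\F_{Q/q}\oplus\F$. The maps $\alpha\mapsto(\theta\iota(\alpha),\alpha)$, $\theta\in\F_{Q/q}$, cover every element outside $\F_{Q/q}\oplus\{0\}$ exactly once. Adding $\mu$ copies of each of them to a $(\lambda,\mu)$-list for $\F_{Q/q}$ gives a $(\lambda,\mu)$-list for $\F_Q$. So we may assume $q\le Q<q^2$. If $Q=q$, take $\mu$ copies of the identity map.

In the remaining case, we combine two lists. The maps $\alpha\mapsto\theta\iota(\alpha)$, $\theta\in\F_Q^*$, form a $(0,q-1)$-list. Next, let $\pi\colon\F\to\F_p$ be a nonzero additive map, and let $\theta$ run over representatives of $\F_Q^*/\F_p^*$. The maps $\alpha\mapsto\theta\pi(\alpha)$ form a $(\lambda_0,q/p)$-list with $\lambda_0<q^3$.

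Since $q-1$ and $q/p$ are coprime and $\mu\ge q^2$, we can write $\mu=i(q-1)+jq/p$ with $i\ge0$ and $0\le j<q$. Take $i$ copies of the first list and $j$ copies of the second.
\end{proof}

The next lemma is a variant of the concatenation and splitting constructions of \cite{BKMTV,FDFcol,Phelps}, with integer-valued functions as the input.

\begin{lemma}\label{l:split}
Let $h_1,\ldots,h_m$ be nonnegative integer-valued functions on $\F^n$, $n\ge0$, with $\sum_jh_j=Q$ and $(A+\mu)h_j=c_j>0$. If there is a $(\lambda,\mu)$-list for $\F_Q$, then there is a $\bar c$-partition of $H(n_1,q)$, where $(q-1)n_1=s-\mu+\lambda$.
\end{lemma}

\begin{proof}
For each $z\in\F^n$, divide $\F_Q$ into sets $U_1(z),\ldots,U_m(z)$ of sizes $h_1(z),\ldots,h_m(z)$. Let $\sigma_1,\ldots,\sigma_{n'}$ be the list, and put $n_1=Qn+n'$. Denote the coordinates of $H(n_1,q)$ by $x_{i,\theta}$ ($1\le i\le n$, $\theta\in\F_Q$) and $y_1,\ldots,y_{n'}$. Define
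\[
z_i=\sum_\theta x_{i,\theta},\qquad
\Lambda=\sum_{i,\theta}\theta\,\iota(x_{i,\theta})+\sum_i\sigma_i(y_i),\qquad
C_j=\{(x,y):\Lambda\in U_j(z)\}.
\]
The sets $C_j$ are disjoint and cover all the vertices. We count the neighbors of $(x,y)$ in $C_j$.

Fix $i$ and $\alpha\ne0$, and add $\alpha$ to $x_{i,\theta}$. This replaces $z$ by $z+\alpha e_i$, and the new $\Lambda$ runs over $\F_Q$ as $\theta$ does. So $h_j(z+\alpha e_i)$ of these $Q$ neighbors lie in $C_j$. In total, the coordinates $x_{i,\theta}$ give $(Ah_j)(z)=c_j-\mu h_j(z)$ neighbors in $C_j$.

A change in one of the $y_i$ keeps $z$. It keeps $\Lambda$ in $\lambda$ cases and gives each other value of $\Lambda$ in $\mu$ cases. This accounts for $\mu h_j(z)-(\mu-\lambda)\one_{C_j}(x,y)$ neighbors in $C_j$.

Thus $(A+\mu-\lambda)\one_{C_j}=c_j$, and in particular $C_j$ is nonempty. Summing over $j$, we get $(q-1)n_1+\mu-\lambda=s$.
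\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Proposition~\ref{p:nec}(iii) and (iv), it suffices to construct one $\bar c$-partition of $H(n_1,q)$ with $(q-1)n_1\le s-c/q^{20}$.

Let $v$ be the largest divisor of $s$ coprime to $p$. By admissibility, $v$ divides every $c_j$, and $s/v$ is a power of $p$ not less than $q$. We first find $Q$, $\mu$, and functions $h_j$ as in Lemma~\ref{l:split} with
\begin{equation}\label{eq:mu}
\mu>c/q^{19}.
\end{equation}

If $c<vq^{18}$, take $n=0$, $\mu=v$, $Q=s/v$, and $h_j=c_j/v$.

Otherwise, choose $k\ge0$ with $vq^{k+18}\le c<vq^{k+19}$, and put
\[
\mu=vq^k,\qquad Q=\frac{s}{vq^{k+11}} .
\]
Then \eqref{eq:mu} holds, and $Q$ is a power of $p$ not less than $q^7$. For $0<j<m$, let $H_j$ be the function given by Theorem~\ref{th:int} for this $k$ and $\gamma=(c_1+\dots+c_j)/v$. The constants $H_0=0$ and $H_m=Q$ satisfy the conclusion of that theorem for $\gamma=0$ and $\gamma=s/v$, respectively. The differences $H_j-H_{j-1}$ sum to $Q$ and satisfy
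\[
(A+q^k)(H_j-H_{j-1})=\frac{c_j}{v},\qquad
H_j-H_{j-1}\ge\frac{c_j}{vq^{k+11}}-102\ge q^7-102>0 .
\]
Obtain $h_j$ from $H_j-H_{j-1}$ by replacing each variable with a sum of $v$ new variables. This substitution multiplies the adjacency operator by $v$, so $(A+\mu)h_j=c_j$.

Now we apply Lemmas~\ref{l:list} and~\ref{l:split}. If $q$ is prime, then $Q$ is a power of $q$, and we can take $\lambda=0$. If $q$ is not prime, then $c\ge q^{24}$ and \eqref{eq:mu} give $\mu>q^5$, and we can take $\lambda<q^4<\mu/2$. In both cases, $\mu-\lambda\ge\mu/2>c/q^{20}$, as required.
\end{proof}

\section{Consequences for hypercubes and orthogonal arrays}\label{s:cor}

\begin{corollary}\label{c:binary}
Let $a,b,c,d$ be integers such that $b\ge c\ge1$, $a+b=c+d=n$, and $a\ge(1-2^{-20})c$. The hypercube $H(n,2)$ has an equitable partition with quotient matrix $[[a,b],[c,d]]$ if and only if $(b+c)/\gcd(b,c)$ is a power of $2$.
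\end{corollary}

\begin{proof}
The condition on $(b+c)/\gcd(b,c)$ forces $b+c$ to be even, so it is equivalent to the admissibility of $(c,b)$. The inequality for $a$ means that $n\ge b+c-2^{-20}c$. Apply Proposition~\ref{p:nec}(i) and Theorem~\ref{th:main}.
\end{proof}

The right side of \eqref{eq:BF} becomes positive when $t+1$ exceeds $(1-1/q)n$. The next corollary shows that arrays of prescribed densities exist beyond this point, by a margin that is linear in $n$ and does not depend on the denominators of the densities.

\begin{corollary}\label{c:oa}
Let $\rho_1,\ldots,\rho_m$, $m\ge2$, be positive rationals with sum $1$ whose denominators are powers of $p$, and let $\rho=\min_j\rho_j$. For infinitely many $n$, the set $\F^n$ can be partitioned into simple arrays OA$(\rho_jq^n,n,q,t)$, $j=1,\ldots,m$, with
\[
t+1\ge\Bigl(1-\frac1q\Bigr)\Bigl(1+\frac{\rho}{q^{20}}\Bigr)n .
\]
In particular, every dyadic rational in $[1/4,3/4]$ is the density of simple binary orthogonal arrays of arbitrarily large length $n$ with $t+1\ge(1/2+2^{-23})n$.
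\end{corollary}

\begin{proof}
Let $s$ be a sufficiently large power of $p$, and put $c_j=\rho_js$. Theorem~\ref{th:main} gives a $\bar c$-partition of $H(n,q)$ with
\[
(1-\rho)s\le(q-1)n\le(1-\rho q^{-20})s .
\]
Its cells have strength $t=s/q-1$ by Proposition~\ref{p:nec}(ii), which gives the stated inequality. The length $n$ tends to infinity with $s$. For the last claim, take $q=m=2$ and $\rho\ge1/4$.
\end{proof}

\section{Conclusions and open problems}

For every admissible pair $b\ge c$, we have shown that the least eigenvalue of an equitable partition of a hypercube with quotient matrix $[[a,b],[c,d]]$ lies between $-c$ and $-2^{-20}c$. An analogous statement holds over prime-power alphabets. So any further necessary condition, including one that depends on the arithmetic of $b$ and $c$, can improve the trivial bound only by a constant factor.

The best constant remains unknown. Our method gives no information on matrices with first coefficient $0$ and a large second eigenvalue in absolute value relative to $n$, such as $[[0,25],[7,18]]$ from \cite{KroOA}, which correspond to arrays attaining the Friedman bound. Corollary~\ref{c:oa} suggests asking whether those arrays have infinitely many densities above some positive constant.

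A second question concerns the strength. Let $\beta$ be the supremum of the numbers $\beta'$ such that the simple binary arrays with $t+1\ge\beta'n$ have infinitely many densities. By Corollary~\ref{c:oa} and the correlation-immunity bound \cite{FDFbound},
\[
\frac12<\beta\le\frac23 .
\]
For $t+1=2n/3$, the known densities below $1/2$ are $1/4$, $3/8$, and $7/16$ \cite{KroVor}. We do not know whether $\beta=2/3$.

Finally, the field structure of the alphabet is used in Lemma~\ref{l:round}, in the Hamming code, and in Section~\ref{s:part}. It would be interesting to know whether Theorem~\ref{th:main} has an analog when $q$ is not a prime power.

\end{document}
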